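\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\def\C{\mathbb C}
\def\Z{\mathbb Z}

\begin{document}

\title{\bf Distance-regular graphs, opposite flags,\\
and the $q$-tetrahedron algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Terwilliger showed that the $q$-tetrahedron algebra $\boxtimes_q$
acts, by explicit matrices, on the standard module of any distance-regular
graph that has classical parameters $(D,b,\alpha,\beta)$ with $b=q^2\neq1$
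and $\alpha=b-1$. We give a short proof of their theorem that uses no
representation theory of $\boxtimes_q$ and quotes no result on tridiagonal
pairs. The main step is a lemma about three mutually opposite flags: a
certain Hessenberg condition implies a $q$-Weyl relation, and is preserved
when the flags are permuted cyclically.
\end{abstract}

\section{Introduction}

The tetrahedron algebra of Hartwig and Terwilliger \cite{HT} is a form of
the three-point $\mathfrak{sl}_2$ loop algebra whose generators are attached
to the edges of a tetrahedron. Its quantum analog $\boxtimes_q$ is due to Ito
and Terwilliger \cite{qtet}. In \cite{drg} the same authors attached eight
matrices $A,A^*,B,B^*,K,K^*,\Phi,\Psi$ to a distance-regular graph with
classical parameters $(D,b,\alpha,\beta)$, where $b=q^2\ne1$ and
$\alpha=b-1$. They proved that certain products of these matrices give an
action of $\boxtimes_q$ on the standard module \cite[Theorem~11.1]{drg}.
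The eight matrices were studied further by Kim \cite{kim2}.

\medskip\noindent
The proof in \cite{drg}, which is the only one we know of, breaks the standard
module into irreducible modules for the subconstituent algebra and applies
\cite[Theorem~10.4]{qtet} to each. The difficulty lies in that theorem and in
the theory of tridiagonal pairs behind it \cite{TD00,tdanduq,NN}. In
\cite{tdanduq} the relations among the relevant operators are obtained in
several rounds, with the help of tables that record how the operators act on
six decompositions. To match the resulting action with the eight matrices,
\cite{drg} also needs \cite[Theorem~16.4]{qtet} and four versions of results
from \cite{ds}.

\medskip\noindent
Here we prove \cite[Theorem~11.1]{drg} in full, without any of these results.
An irreducible module carries four mutually opposite flags, and each ordered
pair $r,s$ of them determines an operator $Y_{rs}$. Call a triple $(r,s,t)$
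Hessenberg if $Y_{rs}$ raises flag $t$ by at most one step. We show that in
this case $Y_{rs},Y_{st}$ satisfy the $q$-Weyl relation and that $(s,t,r)$
is Hessenberg too (Lemma~\ref{lem:rotate}). The tridiagonal action of $A$ and
$A^*$ supplies four Hessenberg triples. Their twelve rotations are exactly the
triples that index the $q$-Weyl relations of $\boxtimes_q$, and the same
twelve Hessenberg conditions give the $q$-Serre relations. Thus one lemma
replaces all the tables. Since the operators are defined from the flags, it
is also easy to match them with the eight matrices. We quote only the three
standard facts in Section~4, which serve to set up the statement.

\medskip\noindent
Several ingredients are borrowed, although we prove each one. The four flags
come from \cite[Section~16]{qtet}, where they are extracted from a given
$\boxtimes_q$-module. The factorizations used in Section~3 are those of
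\cite[Lemmas~11.1--11.3]{qtet}, and the device of locating a vector by
intersecting two flags is used in \cite[Theorem~8.1]{tdanduq}. The closest
relative of Lemma~\ref{lem:rotate} that we know is Funk-Neubauer's extension
of a bidiagonal pair to a bidiagonal triple \cite[Theorem~4.1]{FN}.
Lemma~\ref{lem:opp} follows the split decomposition argument of Ito, Tanabe,
and Terwilliger \cite[Section~4]{TD00}; see also \cite{god,qinv}. The
statement of Lemma~\ref{lem:split} is known from \cite{ds,drg,kim1}. Our
contribution is the cyclic form of Lemma~\ref{lem:rotate} and the resulting
short route to the theorem.

\medskip\noindent
Section~2 defines $\boxtimes_q$, and Section~3 builds a $\boxtimes_q$-module
from four flags. Section~4 introduces the graph. Section~5 finds the flags on
its irreducible modules, and Section~6 relates them to the matrices of
\cite{drg}. The main result is Theorem~\ref{thm:main}. Section~8 contains a
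closing remark and a problem.

\medskip\noindent
All vector spaces are finite-dimensional over $\C$, and $q$ is a nonzero
complex number that is not a root of unity.

\section{The $q$-tetrahedron algebra $\boxtimes_q$}

We begin with the algebra that is to act. Write $\Z_4=\Z/4\Z$ and
$[3]_q=q^2+1+q^{-2}$.

\begin{definition}\label{def:qtet}\rm \cite[Definition~6.1]{qtet}
The {\it $q$-tetrahedron algebra} $\boxtimes_q$ is the associative
$\C$-algebra with $1$ generated by the symbols $x_{rs}$ ($r,s\in\Z_4$,
$s-r\in\{1,2\}$), subject to three families of relations.
\begin{enumerate}
\item[(i)] If $s-r=2$, then $x_{rs}x_{sr}=1$.
\item[(ii)] ({\it $q$-Weyl}) If $(s-r,t-s)\in\{(1,1),(1,2),(2,1)\}$, then
\[ qx_{rs}x_{st}-q^{-1}x_{st}x_{rs}=q-q^{-1}. \]
\item[(iii)] ({\it $q$-Serre}) If $s-r=t-s=u-t=1$, then
\[ x_{rs}^3x_{tu}-[3]_q\,x_{rs}^2x_{tu}x_{rs}
+[3]_q\,x_{rs}x_{tu}x_{rs}^2-x_{tu}x_{rs}^3=0. \]
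\end{enumerate}
\end{definition}

\section{Four flags and a $\boxtimes_q$-module}

This section is linear algebra. Fix a vector space $W$ and an integer
$d\ge0$.

\begin{definition}\label{def:flag}\rm
A {\it flag of diameter $d$} on $W$ is a nested sequence of subspaces
$\cdots\subseteq F_i\subseteq F_{i+1}\subseteq\cdots$ $(i\in\Z)$ with $F_i=0$
for $i<0$ and $F_i=W$ for $i\ge d$. Two such flags $F,G$ are {\it opposite}
if there is a direct sum $W=U_0\oplus\cdots\oplus U_d$ such that
\[ F_i=\sum_{n\le i}U_n,\qquad\qquad G_j=\sum_{n\ge d-j}U_n
\qquad\qquad(i,j\in\Z). \]
We allow zero summands, and we put $U_n=0$ for $n<0$ and $n>d$.
\end{definition}

\noindent For opposite flags we have
\begin{equation}\label{eq:meet}
F_i\cap G_j=\sum_{d-j\le n\le i}U_n\qquad\qquad(i,j\in\Z),
\end{equation}
and in particular $U_n=F_n\cap G_{d-n}$.

\begin{definition}\label{def:Y}\rm
Let $F^r$ $(r\in\Z_4)$ be mutually opposite flags of diameter $d$ on $W$. For
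$r\ne s$ put $U^{rs}_n=F^r_n\cap F^s_{d-n}$, and let $Y_{rs}:W\to W$ be the
linear map that acts on each $U^{rs}_n$ as $q^{d-2n}$. A triple $(r,s,t)$ of
distinct elements of $\Z_4$ is {\it Hessenberg} if
\[ Y_{rs}F^t_i\subseteq F^t_{i+1}\qquad\qquad(i\in\Z). \]
\end{definition}

\noindent Since $U^{sr}_n=U^{rs}_{d-n}$, we have $Y_{sr}=Y_{rs}^{-1}$. Hence
$Y_{rs}$ acts on $U^{sr}_n$ as $q^{2n-d}$. As $F^s_n=\sum_{h\le n}U^{sr}_h$,
this gives
\begin{equation}\label{eq:lower}
(Y_{rs}-q^{2n-d}I)F^s_n\subseteq F^s_{n-1}.
\end{equation}
The next lemma is the heart of the paper.

\begin{lemma}\label{lem:rotate}
In the setting of Definition~\ref{def:Y}, suppose that $(r,s,t)$ is
Hessenberg. Then
\begin{enumerate}
\item[\rm(i)] $qY_{rs}Y_{st}-q^{-1}Y_{st}Y_{rs}=(q-q^{-1})I$;
\item[\rm(ii)] $(s,t,r)$ is Hessenberg.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=Y_{rs}$, $Z=Y_{st}$, and $C=qYZ-q^{-1}ZY-(q-q^{-1})I$. Let
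$0\le n\le d$ and $\lambda=q^{d-2n}$.

(i) Take $v\in U^{st}_n=F^s_n\cap F^t_{d-n}$. From $Zv=\lambda v$ we get
\[ Cv=-q^{-1}(Z-q^2\lambda I)(Y-\lambda^{-1}I)v. \]
The vector $(Y-\lambda^{-1}I)v$ lies in $F^s_{n-1}$ by (\ref{eq:lower}), and
in $F^t_{d-n+1}$ by hypothesis. So it lies in $U^{st}_{n-1}$, where $Z$ acts as
$q^2\lambda$. Thus $Cv=0$. The spaces $U^{st}_n$ span $W$, so $C=0$.

(ii) Take $v\in U^{rs}_n$. From $Yv=\lambda v$ and (i) we get
\[ 0=Cv=q(Y-q^{-2}\lambda I)(Z-\lambda^{-1}I)v. \]
The kernel of $Y-q^{-2}\lambda I$ is $U^{rs}_{n+1}$, because $q$ is not a root
of unity. Hence $Zv\in U^{rs}_n+U^{rs}_{n+1}$. Summing over $n\le i$ gives
$ZF^r_i\subseteq F^r_{i+1}$.
\end{proof}

\begin{proposition}\label{prop:flags}
In the setting of Definition~\ref{def:Y}, suppose that $(0,1,2)$, $(0,1,3)$,
$(2,3,0)$, $(2,3,1)$ are Hessenberg. Then $W$ is a $\boxtimes_q$-module on
which each generator $x_{rs}$ acts as $Y_{rs}$.
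\end{proposition}

\begin{proof}
We check the three families in Definition~\ref{def:qtet}. Family (i) holds
since $Y_{sr}=Y_{rs}^{-1}$. By Lemma~\ref{lem:rotate}(ii), all of the
following triples are Hessenberg:
\[
\begin{array}{lcl}
(0,1,2)\to(1,2,0)\to(2,0,1),&\quad&(2,3,0)\to(3,0,2)\to(0,2,3),\\
(0,1,3)\to(1,3,0)\to(3,0,1),&&(2,3,1)\to(3,1,2)\to(1,2,3).
\end{array}
\]
These are the twelve triples that occur in family (ii), so that family holds
by Lemma~\ref{lem:rotate}(i).

For family (iii), let $s-r=t-s=u-t=1$ and write $Y=Y_{rs}$, $Z=Y_{tu}$. Take
$v\in U^{rs}_n$ and put $\lambda=q^{d-2n}$. Both $(t,u,r)$ and $(t,u,s)$ are
among the twelve triples, so by (\ref{eq:meet}),
\[ Zv\in F^r_{n+1}\cap F^s_{d-n+1}=U^{rs}_{n-1}+U^{rs}_n+U^{rs}_{n+1}. \]
On these three summands $Y$ acts as $q^2\lambda$, $\lambda$, $q^{-2}\lambda$.
Therefore
\begin{align*}
&(Y^3Z-[3]_qY^2ZY+[3]_qYZY^2-ZY^3)v\\
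&\qquad\qquad=(Y-q^2\lambda I)(Y-\lambda I)(Y-q^{-2}\lambda I)Zv=0.
\end{align*}
The spaces $U^{rs}_n$ span $W$, so family (iii) holds.
\end{proof}

\section{Distance-regular graphs and the matrices $A$, $A^*$}

We next set up the graph, in the notation of \cite{drg}. General references
are \cite{bcn,terwSub1}.

\begin{assumption}\label{as}\rm
From here on, $\Gamma$ is a distance-regular graph with vertex set $X$ and
diameter $D\ge3$, and $x\in X$ is a fixed vertex. We suppose that $\Gamma$ has
classical parameters $(D,b,\alpha,\beta)$ with $b\ne1$ and $\alpha=b-1$, so
that its intersection numbers are
\[ c_i=b^{i-1}\frac{b^i-1}{b-1},\qquad
b_i=(\beta+1-b^i)\frac{b^D-b^i}{b-1}\qquad(0\le i\le D). \]
We take $q$ to be either square root of $b$.
\end{assumption}

\noindent The {\it standard module} is $V=\C^X$, with its usual Hermitean inner
product. Let $A_1$ be the adjacency matrix. Let $E_0,\ldots,E_D$ be the
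orthogonal projections onto its eigenspaces, so that
$A_1=\sum_i\theta_iE_i$. Let $E^*_i$ be the diagonal projection onto the
coordinates at distance $i$ from $x$. The {\it dual adjacency matrix} $A^*_1$
is the diagonal matrix whose $(y,y)$-entry is $|X|(E_1)_{xy}$; it has the form
$A^*_1=\sum_i\theta^*_iE^*_i$. We put $E_i=E^*_i=0$ for $i<0$ and $i>D$. The
facts that we quote are these.
\begin{enumerate}
\item[(a)] \cite[Proposition~6.2.1]{bcn} The parameter $b$ is an integer other
than $0$ and $-1$. So $q$ is nonzero and is not a root of unity.
\item[(b)] \cite[Corollary~8.4.4]{bcn} The $E_i$ can be ordered so that
$\Gamma$ is formally self-dual, hence $Q$-polynomial, and so that
$\theta_i=\theta^*_i=\alpha_0+\alpha_1q^{D-2i}$ $(0\le i\le D)$ for some
$\alpha_0,\alpha_1\in\C$ with $\alpha_1\ne0$. We use this ordering.
\item[(c)] \cite[Lemma~3.2]{terwSub1} For a $Q$-polynomial ordering,
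$E^*_iA_1E^*_j=0$ and $E_iA^*_1E_j=0$ whenever $|i-j|>1$.
\end{enumerate}

\begin{definition}\rm \cite[Definition~9.2]{drg}
Put $A=(A_1-\alpha_0I)/\alpha_1$ and $A^*=(A^*_1-\alpha_0I)/\alpha_1$. Thus
$A$ acts on $E_iV$, and $A^*$ acts on $E^*_iV$, as $q^{D-2i}$.
\end{definition}

\noindent The {\it subconstituent algebra} $T$ is the algebra generated by
$I,A,A^*$. It contains every $E_i$ and $E^*_i$, since these are polynomials
in $A$ and $A^*$ respectively. A {\it $T$-module} is a subspace of $V$
invariant under $A$ and $A^*$. The matrices $A_1,A^*_1$ are real and symmetric,
so the orthogonal complement of a $T$-module is a $T$-module. Hence $V$ is an
orthogonal direct sum of irreducible $T$-modules.

\begin{definition}\label{def:Vr}\rm
For $i\in\Z$ put
\[
\begin{array}{lcl}
V^0_i=\sum_{h\le i}E_hV,&\qquad&V^2_i=\sum_{h\le i}E^*_hV,\\[4pt]
V^1_i=\sum_{h\le i}E_{D-h}V,&&V^3_i=\sum_{h\le i}E^*_{D-h}V.
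\end{array}
\]
\end{definition}

\noindent By (c), for all $i\in\Z$,
\begin{equation}\label{eq:tri}
AV^s_i\subseteq V^s_{i+1}\quad(s=2,3),\qquad\qquad
A^*V^r_i\subseteq V^r_{i+1}\quad(r=0,1).
\end{equation}

\section{The flags on an irreducible $T$-module}

We now show that Section~3 applies to every irreducible $T$-module $W$. Note
that $W=\bigoplus_hE_hW=\bigoplus_hE^*_hW$.

\begin{definition}\label{def:m}\rm
Let $\tau,\tau'$ be the least and greatest $h$ with $E_hW\ne0$, and let
$\rho,\rho'$ be the least and greatest $h$ with $E^*_hW\ne0$. Put
\[ m_0=\tau,\qquad m_1=D-\tau',\qquad m_2=\rho,\qquad m_3=D-\rho', \]
and for $r\in\Z_4$ and $i\in\Z$ put $F^r_i=W\cap V^r_{m_r+i}$.
\end{definition}

\noindent By construction $F^r_i=0$ if and only if $i<0$. Also $F^r_i=W$ if and
only if $i\ge d_r$, where $d_0=d_1=\tau'-\tau$ and $d_2=d_3=\rho'-\rho$.

\begin{lemma}\label{lem:opp}
The four integers $d_r$ have a common value $d$, and the $F^r$ are mutually
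opposite flags of diameter $d$ on $W$.
\end{lemma}

\begin{proof}
The flags $F^0,F^1$ are opposite by way of $U_n=E_{\tau+n}W$, and the flags
$F^2,F^3$ are opposite by way of $U_n=E^*_{\rho+n}W$. It remains to treat
$F=F^r$ and $G=F^s$ with $r\in\{0,1\}$ and $s\in\{2,3\}$.

The matrix $A$ acts on each $F_i/F_{i-1}$ as a scalar, and $A^*$ acts on each
$G_j/G_{j-1}$ as a scalar. Together with (\ref{eq:tri}) this gives
\begin{align*}
A(F_i\cap G_j)&\subseteq (F_i\cap G_j)+(F_{i-1}\cap G_{j+1}),\\
A^*(F_i\cap G_j)&\subseteq (F_i\cap G_j)+(F_{i+1}\cap G_{j-1}).
\end{align*}
So for each integer $e$ the sum $\sum_{i+j=e}(F_i\cap G_j)$ is a $T$-module,
and therefore equals $0$ or $W$. It is $0$ for $e<0$ and $W$ for large $e$.
Take the least $e$ for which it is $W$, and put $U_n=F_n\cap G_{e-n}$. Then
$W=\sum_nU_n$, and for every $i$,
\[ \sum_{n\le i}U_n\subseteq F_i,\qquad
\sum_{n>i}U_n\subseteq G_{e-1-i},\qquad F_i\cap G_{e-1-i}=0. \]
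Since the two sums together span $W$, both inclusions are equalities. It also
follows that $\sum_nU_n$ is direct and that $W=F_i\oplus G_{e-1-i}$. Thus
$F_i=W$ exactly when $G_{e-1-i}=0$, that is, when $i\ge e$. So $d_r=e$, and in
the same way $d_s=e$. The decomposition $U_0,\ldots,U_e$ shows that $F,G$ are
opposite.
\end{proof}

\noindent Definition~\ref{def:Y} now provides subspaces $U^{rs}_n$ of $W$ and
maps $Y_{rs}$ on $W$. We record that
\begin{equation}\label{eq:m}
m_0+m_1=m_2+m_3=D-d.
\end{equation}

\begin{lemma}\label{lem:local}
On $W$ we have $A=q^{m_1-m_0}Y_{01}$ and $A^*=q^{m_3-m_2}Y_{23}$. Moreover $W$
is a $\boxtimes_q$-module on which each generator $x_{rs}$ acts as $Y_{rs}$.
\end{lemma}

\begin{proof}
On $U^{01}_n=E_{m_0+n}W$ the matrix $A$ acts as $q^{D-2m_0-2n}$, which is
$q^{m_1-m_0}q^{d-2n}$ by (\ref{eq:m}). On $U^{23}_n=E^*_{m_2+n}W$ the matrix
$A^*$ acts as $q^{D-2m_2-2n}=q^{m_3-m_2}q^{d-2n}$. This proves the first
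assertion. Now (\ref{eq:tri}) shows that $(0,1,2)$, $(0,1,3)$, $(2,3,0)$,
$(2,3,1)$ are Hessenberg, so Proposition~\ref{prop:flags} applies.
\end{proof}

\section{The matrices $B$, $B^*$, $K$, $K^*$, $\Phi$, $\Psi$}

The other six matrices of \cite{drg} are defined through the following
subspaces.

\begin{definition}\label{def:tilde}\rm
For distinct $r,s\in\Z_4$ and $i,j\in\Z$, put $V^{rs}_{i,j}=V^r_i\cap V^s_j$ and
\[ \tilde V^{rs}_{i,j}=(V^{rs}_{i-1,j}+V^{rs}_{i,j-1})^\perp\cap V^{rs}_{i,j}. \]
In \cite[Definitions~10.1, 10.2]{drg} the superscripts $20$, $21$, $30$, $31$
are written $\downarrow\downarrow$, $\downarrow\uparrow$,
$\uparrow\downarrow$, $\uparrow\uparrow$ respectively.
\end{definition}

\noindent For the rest of the paper, fix an orthogonal decomposition of $V$
into irreducible $T$-modules. We call these modules the {\it summands}.

\begin{lemma}\label{lem:split}
Let $r,s\in\Z_4$ be distinct. For every summand $W$, in the notation of
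Section~5,
\begin{equation}\label{eq:inside}
U^{rs}_n\subseteq\tilde V^{rs}_{m_r+n,\;m_s+d-n}\qquad\qquad(0\le n\le d).
\end{equation}
Moreover $V$ is the direct sum of the spaces $\tilde V^{rs}_{i,j}$
$(0\le i,j\le D)$.
\end{lemma}

\begin{proof}
The projections $E_h,E^*_h$ preserve each summand, so each space in
Definition~\ref{def:Vr} is the sum of its intersections with the summands.
The summands are orthogonal, so sums, intersections, and orthogonal
complements of subspaces with this property again have it, and can be computed
one summand at a time. Thus each space $\tilde V^{rs}_{i,j}$ is the sum of its
intersections with the summands, and $W\cap\tilde V^{rs}_{m_r+i,\,m_s+j}$ is
the orthogonal complement of
\[ (F^r_{i-1}\cap F^s_j)+(F^r_i\cap F^s_{j-1})
\qquad\mbox{in}\qquad F^r_i\cap F^s_j. \]
By (\ref{eq:meet}), the space on the right is the sum of the $U^{rs}_n$ over the
interval $d-j\le n\le i$. The two terms on the left are obtained by omitting
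the top and the bottom of this interval, respectively. So the left and right
spaces agree unless the interval is a single point, that is, unless $i+j=d$.
In that case the left space is $0$ and the right space is $U^{rs}_i$. Hence
\[ W\cap\tilde V^{rs}_{m_r+i,\,m_s+j}=
\begin{cases}U^{rs}_i&\mbox{if }i+j=d,\\ 0&\mbox{otherwise.}\end{cases} \]
This gives (\ref{eq:inside}), where both subscripts lie between $0$ and $D$ by
(\ref{eq:m}). It also shows that the spaces $\tilde V^{rs}_{i,j}$ arise by
grouping the terms of the direct sum $V=\bigoplus_W\bigoplus_nU^{rs}_n$, which
proves the last assertion.
\end{proof}

\begin{definition}\label{def:six}\rm \cite[Definition~10.4]{drg}
By Lemma~\ref{lem:split}, each column of the following table, read for
$0\le i,j\le D$, determines an invertible matrix.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\mbox{the matrix}&B&B^*&K&K^*&\Phi&\Psi\\ \hline
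\mbox{acts on}&\tilde V^{21}_{i,j}&\tilde V^{30}_{i,j}&\tilde V^{20}_{i,j}
&\tilde V^{31}_{i,j}&\tilde V^{20}_{i,j}&\tilde V^{21}_{i,j}\\
\mbox{as}&q^{i-j}&q^{j-i}&q^{i-j}&q^{i-j}&q^{i+j-D}&q^{i+j-D}
\end{array}
\]
\end{definition}

\section{The action of $\boxtimes_q$ on the standard module}

Everything is in place for the theorem of Ito and Terwilliger.

\begin{theorem}\label{thm:main}{\rm\cite[Theorem~11.1]{drg}}
Under Assumption~\ref{as}, the standard module $V$ is a $\boxtimes_q$-module
with the following action.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\mbox{\rm generator}&x_{01}&x_{12}&x_{23}&x_{30}&x_{02}&x_{13}\\ \hline
\mbox{\rm matrix}&A\Phi\Psi^{-1}&B\Phi^{-1}&A^*\Phi\Psi&B^*\Phi^{-1}
&K\Psi^{-1}&K^*\Psi
\end{array}
\]
The generators $x_{20}$, $x_{31}$ act as the inverses of $x_{02}$, $x_{13}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local} each summand $W$ is a $\boxtimes_q$-module on which
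$x_{rs}$ acts as $Y_{rs}$. Give $V$ the direct sum of these structures. It
suffices to show that on each $W$, the matrix listed under $x_{rs}$ acts as
$Y_{rs}$.

By (\ref{eq:inside}) we have $U^{rs}_n\subseteq\tilde V^{rs}_{i,j}$, where
\[ j-i=(m_s-m_r)+(d-2n),\qquad\qquad i+j=m_r+m_s+d. \]
So a matrix that acts on every $\tilde V^{rs}_{i,j}$ as $q^{j-i}$ acts on $W$
as $q^{m_s-m_r}Y_{rs}$. One that acts as $q^{i-j}$ gives the inverse,
$q^{m_r-m_s}Y_{sr}$. One that acts as $q^{i+j-D}$ gives the scalar
$q^{m_r+m_s+d-D}$. Applying this to Definition~\ref{def:six}, and using
(\ref{eq:m}) and Lemma~\ref{lem:local}, we find that on $W$,
\[ \Phi=q^{m_2-m_1}I=q^{m_0-m_3}I,\qquad\qquad
\Psi=q^{m_2-m_0}I=q^{m_1-m_3}I, \]
and
\begin{align*}
A&=q^{m_1-m_0}Y_{01}=Y_{01}\Psi\Phi^{-1},&
A^*&=q^{m_3-m_2}Y_{23}=Y_{23}\Psi^{-1}\Phi^{-1},\\
B&=q^{m_2-m_1}Y_{12}=Y_{12}\Phi,&
B^*&=q^{m_0-m_3}Y_{30}=Y_{30}\Phi,\\
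K&=q^{m_2-m_0}Y_{02}=Y_{02}\Psi,&
K^*&=q^{m_3-m_1}Y_{13}=Y_{13}\Psi^{-1}.
\end{align*}
Solving these six equations for the $Y_{rs}$ gives the table.
\end{proof}

\section{Directions for further research}

We close by noting what the argument does and does not use.

\begin{remark}\rm
Sections~3 and~5 involve no inner product, and they work over any field. From
the graph they use only that $A,A^*$ act irreducibly on $W$, that each is
diagonalizable with eigenvalues in a progression of ratio $q^{-2}$, and that
each is block tridiagonal on the eigenspaces of the other. They therefore also
prove the existence of the $\boxtimes_q$-action on a $q$-tridiagonal pair,
as stated in \cite[Theorem~3.6]{qinv}.
\end{remark}

\begin{problem}\rm
In Section~3, the hypothesis that $q$ is not a root of unity enters only in
Lemma~\ref{lem:rotate}(ii). Find conditions on the four flags under which
Proposition~\ref{prop:flags} remains true at a root of unity.
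\end{problem}

\end{document}
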